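\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ff}{\mathbf{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Modular inverses and Egyptian fractions]{Short sums of modular inverses and the denominators of Egyptian fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many of the inverses $1,1/2,1/3,\dots$ are needed for their subset sums to exhaust the residue classes modulo a prime $p$. The answer is $\log p\,(\log\log p)^{1+o(1)}$, with no exceptional primes, and at this length the subset sums are already equidistributed. The same holds for the values of any Laurent polynomial of bounded degree with a pole at the origin. We deduce that every fraction $a/b$ in $(0,1)$ is a sum of distinct unit fractions with denominators at most $b\log b\,(\log\log b)^{1+o(1)}$. This is best possible for prime $b$, so it settles the exponent of $\log\log b$ in a problem of Bleicher and Erd\H os. The main tool is an inverse theorem for the phases $x/n^k$, proved by an induction which gains one exponential at each step.
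\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of inverses modulo a prime}

The inverses of the first few integers modulo a large prime $p$ are expected to behave, additively, much like random residues. In this spirit, Erd\H os and Graham \cite{EG} asked whether every residue is a sum of a bounded number of inverses of integers up to $p^{\varepsilon}$. Shparlinski \cite{Sh} showed that this is so, Glibichuk \cite{Gl} reduced the number of summands, and Croot \cite{Cr3} treated powers of inverses.

We consider the other end of the problem, where the number of summands is free and the integers are to be as small as possible. Let $N(p)$ be the least $N$ such that every element of $\Ff_p$ has the form
\begin{equation}\label{eq:sums}
\sum_{n\in A}\overline{n},\qquad A\subset\{1,\dots,N\},
\end{equation}
where $\overline n$ is the inverse of $n$ modulo $p$. Counting subsets gives $N(p)\gg\log p$, and Croot \cite{Cr1} proved that $N(p)\leq(\log p)^{3+o(1)}$. These lengths are far below those covered by the estimates for short Kloosterman sums of Karatsuba \cite{Ka} and of Bourgain and Garaev \cite{BG}.

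\subsection{Denominators of Egyptian fractions}

Let $D(b)$ be the least $D$ such that each of the fractions $a/b$, $1\leq a<b$, is a sum of distinct unit fractions with denominators at most $D$. This quantity is tied to the previous one by the inequality
\begin{equation}\label{eq:DN}
D(p)\geq pN(p).
\end{equation}
Indeed, we may suppose that $D(p)<p^2$. If we multiply an expansion of $a/p$ by $p$ and reduce modulo $p$, only the denominators divisible by $p$ survive, and $a$ is written in the form \eqref{eq:sums} with $N\leq D(p)/p$.

Write $\log_j$ for the $j$-th iterate of the logarithm. In 1976, Bleicher and Erd\H os \cite{BE1,BE2} proved that $D(b)\ll b(\log b)^2$ for all $b$, and that
\[
D(p)\geq p\log p\,(\log_2p)^{1-o(1)}
\]
for primes. They conjectured that $D(b)\leq b(\log b)^{1+o(1)}$. Yokota \cite{Yo} confirmed this with the bound $b\log b\,(\log_2b)^{4+o(1)}$. The best estimate that we know of is due to Liu and Sawhney \cite{LS}:
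\[
D(b)\ll b\log b\,(\log_2b)^{3}(\log_3b)^{O(1)}.
\]
Through \eqref{eq:DN}, it also gives $N(p)\leq\log p\,(\log_2p)^{3+o(1)}$. In both problems, the exponent of the double logarithm was thus known to lie between $1$ and $3$.

\subsection{Overview of the results}

We show that this exponent is $1$. All our upper bounds are expressed with the function
\[
h(t):=\log t\,\log_2t\,\log_3t\,(\log_4t)^2.
\]
The first result gives equidistribution, which does not follow from bounds for $D(p)$. It applies to $\overline n$, to $\overline n^{\,k}$ and to $n+\overline n$, among others.

\begin{theorem}\label{th:equi}
Let $k\geq1$ and let $p$ be a prime, large enough in terms of $k$. Let
\begin{equation}\label{eq:f}
f(X)=\sum_{i=-k}^{k}c_iX^i\in\Ff_p[X,X^{-1}],\qquad (c_{-1},\dots,c_{-k})\neq(0,\dots,0).
\end{equation}
Then, for every integer $N$ with $h(p)\leq N<p$ and every $r\in\Ff_p$, we have
\[
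\left|\frac{p}{2^N}\,\#\Bigl\{A\subset\{1,\dots,N\}\ :\ \sum_{n\in A}f(n)=r\Bigr\}-1\right|\leq\exp\Bigl(-\frac{N}{h(N)}\Bigr).
\]
\end{theorem}

Let $N_f(p)$ be the least $N$ for which the subset sums of $f(1),\dots,f(N)$ cover $\Ff_p$, so that $N(p)=N_{1/X}(p)$. The range in Theorem \ref{th:equi} is optimal up to a triple logarithm.

\begin{theorem}\label{th:threshold}
For $p$ and $f$ as in Theorem $\ref{th:equi}$, we have
\[
\frac{\log p\,\log_2p}{(\log_4p)^2}\ll_k N_f(p)\leq\lceil h(p)\rceil .
\]
In particular, $N_f(p)=\log p\,(\log_2p)^{1+o(1)}$.
\end{theorem}

Next, we return to the rational numbers and find how smooth a denominator has to be in order to guarantee an expansion with denominators up to $N$.

\begin{theorem}\label{th:smooth}
Let $N$ be large enough and let $r$ be a rational number with $(\log N)^{-1/2}\leq r<2$. Assume that every prime power dividing the denominator of $r$ is at most $N/(3h(N))$. Then $r=\sum_{n\in A}1/n$ for some $A\subset\{1,\dots,N\}$.
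\end{theorem}

Statements of this type with the bound $N/(\log N)^{3+o(1)}$ underlie \cite{Cr1} and \cite{LS}. Our bound is $N/(\log N\,(\log_2N)^{1+o(1)})$, and both exponents are sharp (Remark \ref{rem:sharp}). It leads to the following answer to the problem of Bleicher and Erd\H os.

\begin{theorem}\label{th:D}
For every large integer $b$ and every large prime $p$, we have
\[
D(b)\leq b\log b\,\log_2b\,\log_3b\,(\log_4b)^2\qquad\text{and}\qquad D(p)\gg\frac{p\log p\,\log_2p}{(\log_4p)^2}.
\]
In particular, $D(p)=p\log p\,(\log_2p)^{1+o(1)}$.
\end{theorem}

The new part of Theorems \ref{th:threshold} and \ref{th:D} is the upper bound. The lower bounds come from the counting argument of Bleicher and Erd\H os, which we include for completeness. We do not determine the exact order of magnitude of $N(p)$ or $D(p)$: a factor $(\log_3p)^{1+o(1)}$ remains between the two bounds.

By Fourier analysis, Theorem \ref{th:equi} reduces to understanding the real numbers $x$ for which $x/n^k$ is close to an integer for nearly all $n\leq N$. We show that such an $x$ lies near a single integer with a very large smooth divisor. As in the minor arc analyses of Croot \cite{Cr2}, Bloom \cite{Bl} and Liu and Sawhney \cite{LS}, we attach an integer near $x$ to each of many primes $q$, and prove that these integers coincide because they share large divisors. Our point is that the common divisors can be supplied by the inverse theorem itself, applied to $x/q^k$ at a length barely larger than $\log N$. The statement can therefore be iterated, and the losses of a crude initial estimate are pushed down to an arbitrarily deep iterated logarithm. The only external result that we use is the prime number theorem.

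\subsection*{Organization of the paper}
Section \ref{sec:count} counts subset sums and gives the lower bounds. Section \ref{sec:inverse} contains the inverse theorem. Theorems \ref{th:equi} and \ref{th:threshold} are deduced from it in Section \ref{sec:equi}, and Theorems \ref{th:smooth} and \ref{th:D} are proved in Section \ref{sec:egypt}.

\subsection*{Notations}
\begin{itemize}
\item $\|x\|$ is the distance from $x\in\Rr$ to $\Zz$. For $c\in\Ff_p$, the number $\|c/p\|$ is computed from any integer representing $c$.
\item $e(x)=e^{2\pi ix}$.
\item For real $t\geq1$, $L_t$ is the least common multiple of the positive integers up to $t$. The prime number theorem gives $\log L_t\sim t$.
\item The letters $p$ and $\ell$ always denote primes.
\end{itemize}
The functions $h(t)$ and $t/h(t)$ are increasing for large $t$. Since $h(h(t))\sim h(\log t)$, we have
\begin{equation}\label{eq:hh}
\frac{1}{\log t}\cdot\frac{h(t)}{h(h(t))}\sim\frac{\log_4t}{(\log_5t)^2}\longrightarrow\infty\qquad(t\to\infty).
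\end{equation}

\section{A lower bound by counting subset sums}\label{sec:count}

For $k\geq1$ and real $N\geq1$, let $s_k(N)$ be the logarithm of the number of distinct rational numbers $\sum_{n\in A}n^{-k}$, where $A$ runs over the sets of positive integers up to $N$. This is a non-decreasing function of $N$. The argument below is that of \cite{BE2}, where $k=1$.

\begin{lemma}\label{lem:count}
For large $N$, we have $s_k(N)\ll_k N(\log_3N)^2/\log N$.
\end{lemma}

\begin{proof}
Put $z=N/\log N$. Since $z>\sqrt N$, an integer $n\leq N$ either has no prime factor above $z$, or is uniquely of the form $\ell u$ with $\ell>z$ and $u\leq N/\ell$. The subset sums coming from integers of the first kind lie in $[0,N]\cap Q^{-1}\Zz$, where
\[
Q=\prod_{\ell\leq z}\ell^{k\lfloor\log N/\log\ell\rfloor},\qquad \log Q\leq k\,\pi(z)\log N\ll_k z.
\]
Therefore
\[
s_k(N)\leq O_k(z)+\sum_{z<\ell\leq N}s_k(N/\ell).
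\]
Each prime in this sum satisfies $2^{i-1}\leq N/\ell<2^i$ for some $1\leq i\leq2\log\log N$, and each such $i$ accounts for $O(N/(2^i\log N))$ primes. Hence
\begin{equation}\label{eq:rec}
s_k(N)\ll_k\frac{N}{\log N}\Bigl(1+\sum_{1\leq i\leq2\log\log N}\frac{s_k(2^i)}{2^i}\Bigr).
\end{equation}
The trivial bound $s_k(u)\leq u$ now gives $s_k(N)\ll_kN\log\log N/\log N$. It follows that $s_k(2^i)/2^i\ll_k\log(2i)/i$ for all $i\geq1$. Inserting this into \eqref{eq:rec} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $p$ be large in terms of $k$, let $f$ be as in \eqref{eq:f}, and let $N<p$. If the subset sums of $f(1),\dots,f(N)$ cover $\Ff_p$, then
\[
N\gg_k\frac{\log p\,\log_2p}{(\log_4p)^2}.
\]
\end{proposition}

\begin{proof}
We have $2^N\geq p$, and we may assume that $N\leq(\log p)^2$. Thus $\log N\asymp\log_2p$ and $\log_3N\asymp\log_4p$. The residue $\sum_{n\in A}f(n)$ is determined by the rational numbers $\sum_{n\in A}n^i$ with $|i|\leq k$. Those with $i\geq0$ are integers in $[0,N^{k+1}]$. By Lemma \ref{lem:count},
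\[
\log p\leq\sum_{i=1}^ks_i(N)+O_k(\log N)\ll_k\frac{N(\log_4p)^2}{\log_2p}.\qedhere
\]
\end{proof}

\section{An inverse theorem for reciprocal phases}\label{sec:inverse}

Throughout this section, the integer $k\geq1$ is fixed. For real numbers $N\geq1$ and $x$, we write
\[
E_N(x):=\sum_{n\leq N}\Bigl\|\frac{x}{n^k}\Bigr\|^2 .
\]

\subsection{Rigid triples}

The following definition records the conclusion we are aiming for, in a form suited to induction.

\begin{definition}\label{def:rigid}
A triple $(N,E,M)$ of positive real numbers, with $N\geq1$, is \emph{rigid} if one can attach to every $x\in\Rr$ with $E_N(x)\leq E$ an integer $X_N(x)$ and a positive integer $d_N(x)$, in such a way that:
\begin{enumerate}
\item $|x-X_N(x)|\leq N^k$;
\item $d_N(x)$ divides both $X_N(x)$ and $L_N^k$;
\item $\gcd(d_N(x),d_N(x'))\geq M^k$ whenever $E_N(x)\leq E$ and $E_N(x')\leq E$.
\end{enumerate}
\end{definition}

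Taking $x'=x$ in the last condition shows that $d_N(x)\geq M^k$. A rigid triple stays rigid if $E$ or $M$ is decreased. The induction starts from a trivial example.

\begin{lemma}\label{lem:base}
For every $w\geq1$, the triple $\bigl(w,\,1/(5w^{2k}),\,L_w\bigr)$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $E_w(x)\leq1/(5w^{2k})$. For each $u\leq w$, we have $\|x/u^k\|<1/(2w^k)$, so some multiple of $u^k$ is at distance less than $1/2$ from $x$. Only one integer can be that close to $x$. We call it $X_w(x)$. It is divisible by $L_w^k$, and we take $d_w(x)=L_w^k$.
\end{proof}

\subsection{Passing from one scale to the next}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:step}
Let $N$ be larger than an absolute constant, let $1\leq w\leq N^{1/3}$, and assume that $(w,E,N^2)$ is rigid. Then
\[
\Bigl(N,\ \frac{EN}{12w\log N},\ \exp\Bigl(\frac{N}{7w}\Bigr)\Bigr)
\]
is rigid.
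\end{lemma}

\begin{proof}
Put $Y=N/w\geq N^{2/3}$, and let $\mathcal P$ be the set of primes in $(Y/2,Y]$. By the prime number theorem, $|\mathcal P|\geq Y/(3\log Y)$. The elements of $\mathcal P$ exceed $w$, so the products $qu$ with $q\in\mathcal P$ and $u\leq w$ are distinct integers not exceeding $N$. Consequently,
\begin{equation}\label{eq:split}
\sum_{q\in\mathcal P}E_w\Bigl(\frac{x}{q^k}\Bigr)\leq E_N(x)\qquad(x\in\Rr).
\end{equation}

Let $x$ satisfy $E_N(x)\leq EY/(12\log N)$, and set
\[
\mathcal G(x):=\{q\in\mathcal P\ :\ E_w(x/q^k)\leq E\}.
\]
By \eqref{eq:split}, at most $Y/(12\log N)\leq|\mathcal P|/4$ elements of $\mathcal P$ lie outside $\mathcal G(x)$. For $q\in\mathcal G(x)$, consider the integer
\[
Z_q:=q^k\,X_w(x/q^k).
\]
It is divisible by $q^k$ and by $d_w(x/q^k)$, and it satisfies $|x-Z_q|\leq(qw)^k\leq N^k$.

Let $q,q'\in\mathcal G(x)$. The difference $Z_q-Z_{q'}$ has absolute value at most $2N^k$. It is also a multiple of
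\[
\gcd\bigl(d_w(x/q^k),\,d_w(x/q'^k)\bigr)\geq N^{2k}>2N^k.
\]
Hence $Z_q=Z_{q'}$. We define $X_N(x)$ to be this common value, and we put
\[
d_N(x):=\prod_{q\in\mathcal G(x)}q^k.
\]
The first two conditions of Definition \ref{def:rigid} hold. For the third, note that any two sets $\mathcal G(x)$ and $\mathcal G(x')$ have at least $|\mathcal P|/2$ primes in common. The product of these primes is at least
\[
(Y/2)^{|\mathcal P|/2}\geq\exp\Bigl(\frac{Y\log(Y/2)}{6\log Y}\Bigr)\geq e^{Y/7}.\qedhere
\]
\end{proof}

We now iterate. Define
\[
g_1(t):=(\log t)^{2k+2},\qquad g_{j+1}(t):=(\log t)\,g_j(\log t),
\]
so that $g_j(t)=\log t\cdots\log_{j-1}t\,(\log_jt)^{2k+2}$.

\begin{theorem}\label{th:inverse}
For every $j\geq1$, there is a constant $\kappa_j>0$, depending on $j$ and $k$, with the following property. If $N$ is large enough in terms of $j$ and $k$, and $T=\kappa_jN/g_j(N)$, then $(N,T,e^T)$ is rigid.
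\end{theorem}

\begin{proof}
For $j=1$, take $w=4\log N$. Then $L_w\geq e^{w/2}=N^2$ for large $N$, so $(w,1/(5w^{2k}),N^2)$ is rigid by Lemma \ref{lem:base}. Lemma \ref{lem:step} shows that
\[
\Bigl(N,\ \frac{N}{60\cdot4^{2k+1}(\log N)^{2k+2}},\ \exp\Bigl(\frac{N}{28\log N}\Bigr)\Bigr)
\]
is rigid. This gives the result with $\kappa_1=1/(60\cdot4^{2k+1})$.

Assume the result for some $j\geq1$, and take $w=3g_{j+1}(N)/\kappa_j$. As $N\to\infty$, we have $w\to\infty$ and $\log w\sim\log\log N$. Thus $w\leq N^{1/3}$ and $g_j(w)\sim g_j(\log N)$, so that
\[
\frac{\kappa_jw}{g_j(w)}\sim3\log N .
\]
By the induction hypothesis, $(w,2\log N,N^2)$ is rigid for large $N$. Lemma \ref{lem:step} then shows that $(N,N/(6w),e^{N/(7w)})$ is rigid. This gives the result for $j+1$, with $\kappa_{j+1}=\kappa_j/21$.
\end{proof}

\section{Equidistribution of subset sums modulo a prime}\label{sec:equi}

\subsection{Consequences of the inverse theorem modulo $p$}

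A non-zero fraction with denominator $p$ cannot be closer than $1/p$ to an integer without being one. This rules out the structure found in Theorem \ref{th:inverse}.

\begin{corollary}\label{cor:monomial}
Let $j$, $k$, $N$ and $T$ be as in Theorem $\ref{th:inverse}$. Let $p>N$ be a prime such that $T\geq2\log p$. Then, for every $b\in\Ff_p^{\times}$,
\[
\sum_{n\leq N}\Bigl\|\frac{b\,\overline n^{\,k}}{p}\Bigr\|^2>T.
\]
\end{corollary}

\begin{proof}
The integer $L_N^k$ is coprime to $p$. Choose $c\in\Zz$ with $cL_N^k\equiv b\pmod p$, and put $x=cL_N^k/p$. For every divisor $d$ of $L_N^k$, we have
\[
\frac xd=\frac{c\,(L_N^k/d)}{p}\equiv\frac{b\,\overline d}{p}\pmod 1 .
\]
In particular, the sum in the statement equals $E_N(x)$, and $\|x/d\|\geq1/p$ for all $d\mid L_N^k$. If we had $E_N(x)\leq T$, then $d=d_N(x)$ would satisfy
\[
\Bigl\|\frac xd\Bigr\|\leq\frac{|x-X_N(x)|}{d}\leq\Bigl(\frac{N}{e^T}\Bigr)^k\leq\Bigl(\frac{N}{p^2}\Bigr)^k<\frac1p,
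\]
which is a contradiction.
\end{proof}

To pass from monomials to Laurent polynomials, we isolate one term using dilations by powers of $2$. We first note that, by \eqref{eq:hh} and the monotonicity of $t/h(t)$,
\begin{equation}\label{eq:large}
\frac{N}{h(N)}\geq2\log p\qquad\text{for $p$ large and $N\geq h(p)$.}
\end{equation}

\begin{proposition}\label{prop:energy}
Let $p$ be large in terms of $k$, let $f$ be as in \eqref{eq:f}, and let $h(p)\leq N<p$. Then
\[
\sum_{n\leq N}\Bigl\|\frac{f(n)}{p}\Bigr\|^2\geq\frac{N}{h(N)}.
\]
\end{proposition}

\begin{proof}
Choose $1\leq m\leq k$ with $c_{-m}\neq0$, and consider the polynomial
\[
P(Z):=\prod_{\substack{-k\leq i\leq k\\ i\neq-m}}\bigl(2^kZ-2^{k+i}\bigr)=\sum_{s=0}^{2k}\lambda_sZ^s\in\Zz[Z].
\]
It vanishes at $2^i$ for $|i|\leq k$, $i\neq-m$. Its value at $2^{-m}$ is a non-zero integer bounded in terms of $k$. Since $p$ is large, $b:=c_{-m}P(2^{-m})$ is a non-zero element of $\Ff_p$. Put $N'=N/4^k$. For $n\leq N'$, we have in $\Ff_p$
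\[
\sum_{s=0}^{2k}\lambda_sf(2^sn)=\sum_{i=-k}^kc_iP(2^i)\,n^i=b\,\overline n^{\,m}.
\]
The triangle inequality for $\|\cdot\|$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:isolate}
\sum_{n\leq N'}\Bigl\|\frac{b\,\overline n^{\,m}}{p}\Bigr\|^2\leq(2k+1)\Bigl(\sum_{s=0}^{2k}\lambda_s^2\Bigr)\sum_{n\leq N}\Bigl\|\frac{f(n)}{p}\Bigr\|^2 .
\end{equation}

We apply Corollary \ref{cor:monomial} at length $N'$, with $j=5$ and with $m$ in place of $k$. Since $g_5(t)=o(h(t))$, the corresponding quantity $T=\kappa_5N'/g_5(N')$ satisfies $T\,h(N)/N\to\infty$ as $N\to\infty$. By \eqref{eq:large}, the condition $T\geq2\log p$ holds for large $p$. The left-hand side of \eqref{eq:isolate} therefore exceeds $T$. As the $\lambda_s$ are bounded in terms of $k$, the proposition follows.
\end{proof}

\subsection{The distribution of the subset sums}

\begin{proof}[Proof of Theorem $\ref{th:equi}$]
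By orthogonality of additive characters,
\[
\frac{p}{2^N}\,\#\Bigl\{A\ :\ \sum_{n\in A}f(n)=r\Bigr\}=\sum_{a\in\Ff_p}e\Bigl(-\frac{ar}{p}\Bigr)\prod_{n\leq N}\frac{1+e(af(n)/p)}{2}.
\]
The term $a=0$ equals $1$. For real $\theta$, we have
\[
\Bigl|\frac{1+e(\theta)}{2}\Bigr|=(1-\sin^2\pi\theta)^{1/2}\leq\exp\bigl(-2\|\theta\|^2\bigr).
\]
For $a\neq0$, the Laurent polynomial $af$ is again of the form \eqref{eq:f}. By Proposition \ref{prop:energy} and \eqref{eq:large}, the terms with $a\neq0$ contribute at most
\[
p\exp\Bigl(-\frac{2N}{h(N)}\Bigr)\leq\exp\Bigl(-\frac{N}{h(N)}\Bigr)
\]
in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:threshold}$]
The error term in Theorem \ref{th:equi} is less than $1$, so every residue is a subset sum when $N=\lceil h(p)\rceil$. The lower bound is Proposition \ref{prop:lower}.
\end{proof}

\begin{remark}
(1) For any fixed $j\geq4$, our upper bounds remain valid when $h(t)$ is replaced by $\log t\cdots\log_{j-1}t\,(\log_jt)^2$. One only has to use $g_{j+1}$ instead of $g_5$ above.

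(2) The remaining factor $\log_3p$ has a clear origin. The bound of Lemma \ref{lem:count} is dominated by the integers with a prime factor above $N/\log N$. In the iteration of Lemma \ref{lem:step}, we only use primes below $N/(\log N\log_2N)$.
\end{remark}

\section{Application to Egyptian fractions}\label{sec:egypt}

\subsection{Rational numbers with smooth denominators}

We remove the prime powers from the denominator one at a time, as in the work of Croot \cite{Cr1} and Martin \cite{Ma}. Large primes are removed with Theorem \ref{th:equi}, and small ones with binary expansions.

\begin{proof}[Proof of Theorem $\ref{th:smooth}$]
Put $w=\lceil h(N)\rceil$ and $Y=N/(2w)$. For large $N$, we have $w\leq Y$ and $N/(3h(N))\leq Y$. List the odd prime powers $q=\ell^{\nu}\leq Y$, $\nu\geq1$, by decreasing $\ell$, and for equal $\ell$ by decreasing $\nu$. Starting from $\rho=r$, we treat them in this order, each time subtracting from $\rho$ some unit fractions with denominators at most $N$. We maintain the following property:
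\begin{center}
\emph{every odd prime power dividing the denominator of $\rho$\\ belongs to the list and has not been treated yet.}
\end{center}
This holds at the start. When the turn of $q=\ell^\nu$ comes, it implies that the denominator of $q\rho$ is coprime to $\ell$, so that $q\rho$ can be reduced modulo $\ell$.

Suppose first that $\ell>w$. Let $t\geq0$ be maximal with $2^tqw\leq N$. Since $h(\ell)\leq w<\ell$, Theorem \ref{th:equi} with $f=1/X$ provides a set $U\subset\{1,\dots,w\}$ such that
\[
\sum_{u\in U}\overline u\equiv2^tq\rho\pmod\ell .
\]
We subtract $\sum_{u\in U}1/(2^tqu)$ from $\rho$. The new denominator is not divisible by $q$. The odd prime powers that may have been introduced are lower powers of $\ell$ and prime powers up to $w$, and all of these come later in the list. Since $2^tq>N/(2w)$, the amount subtracted is at most $2w(1+\log w)/N$.

Suppose now that $\ell\leq w$. Let $t$ be maximal with $2^tq\leq N$, so that $2^t>N/(2Y)=w$. Let $0\leq c<\ell$ be congruent to $2^tq\rho$ modulo $\ell$, and subtract $c/(2^tq)$ from $\rho$. Again the new denominator is not divisible by $q$, and the property is preserved. As $c<2^t$, the binary expansion of $c$ writes $c/(2^tq)$ as a sum of distinct fractions $1/(2^iq)$ with $1\leq i\leq t$. The amount subtracted is at most $2w/N$.

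The list has $O(Y/\log N)$ entries, so the total amount subtracted is
\[
\ll\frac{Y}{\log N}\cdot\frac{w\log w}{N}\ll\frac{\log_2N}{\log N},
\]
which is less than $r$ for large $N$. At the end, $\rho$ lies in $(0,2)$ and its denominator is a power of $2$. This power divides either the denominator of $r$ or one of the denominators used, so it is at most $N$. The binary expansion of $\rho$ is thus a sum of distinct fractions $1/2^i$ with $1\leq2^i\leq N$.

It remains to check that no denominator is used twice. This is clear within each step. A denominator $n$ from the first case has exactly one prime divisor $\ell>w$, and $q$ is the exact power of $\ell$ dividing $n$. A denominator from the second case has no prime divisor above $w$, and $q$ is its odd part. The last denominators are powers of $2$. Each denominator therefore determines the step at which it was used.
\end{proof}

\begin{remark}\label{rem:sharp}
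Let $\ell>\sqrt N$ be a prime, and suppose that every fraction $a/\ell$ in $[1/2,3/2)$ is a sum of distinct unit fractions with denominators up to $N$. The argument giving \eqref{eq:DN} shows that $N/\ell\geq N(\ell)$. By Proposition \ref{prop:lower},
\[
\ell\ll\frac{N(\log_4N)^2}{\log N\,\log_2N}.
\]
The smoothness bound in Theorem \ref{th:smooth} is thus optimal up to a factor $(\log_3N)^{1+o(1)}$.
\end{remark}

\subsection{The problem of Bleicher and Erd\H os}

Following Liu and Sawhney \cite{LS}, we split an arbitrary fraction into two rescaled fractions with smooth denominators.

\begin{proof}[Proof of Theorem $\ref{th:D}$]
The lower bound follows from \eqref{eq:DN} and Theorem \ref{th:threshold}.

For the upper bound, let $b$ be large and $1\leq a<b$. Put $N=\lfloor h(b)\rfloor$ and $Q=L_{2\log b}$. Then $Q\geq4b$, and $2\log b\leq N/(3h(N))$ by \eqref{eq:hh}. Hence Theorem \ref{th:smooth} applies to every element of $[1/4,1]\cap Q^{-1}\Zz$.

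Choose an integer $s\in[Q/4,Q/2]$ with $s\equiv aQ\pmod b$, and set
\[
\rho:=\frac ab-\frac{s}{bQ}.
\]
Then $Q\rho$ is an integer and $1/(2b)\leq\rho<1$. We claim that there is an integer $1\leq y\leq b$ such that $y\rho\in[1/4,1]$ and $y$ does not belong to
\[
\mathcal B:=\{bn/n'\ :\ 1\leq n,n'\leq N\}.
\]
The set $\mathcal B$ has at most $N^2$ elements, all of which are at least $b/N>1$. If $\rho\geq1/4$, we take $y=1$. Otherwise, the interval $I=[1/(4\rho),1/(2\rho)]$ is contained in $[1,b]$ and has length greater than $1$. If $1/(2\rho)<b/N$, any integer in $I$ will do. If $1/(2\rho)\geq b/N$, then $I$ has length at least $b/(2N)>N^2+1$, so it contains an integer outside $\mathcal B$. This proves the claim.

By Theorem \ref{th:smooth}, there are sets $A,A'\subset\{1,\dots,N\}$ with $s/Q=\sum_{n\in A}1/n$ and $y\rho=\sum_{n'\in A'}1/n'$. Therefore
\[
\frac ab=\sum_{n\in A}\frac{1}{bn}+\sum_{n'\in A'}\frac{1}{yn'}.
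\]
The denominators are distinct because $y\notin\mathcal B$, and none of them exceeds $bN\leq b\,h(b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE1} M. N. Bleicher and P. Erd\H os, \emph{Denominators of Egyptian fractions}, J. Number Theory \textbf{8} (1976), 157--168.

\bibitem{BE2} M. N. Bleicher and P. Erd\H os, \emph{Denominators of Egyptian fractions II}, Illinois J. Math. \textbf{20} (1976), 598--613.

\bibitem{Bl} T. F. Bloom, \emph{On a density conjecture about unit fractions}, arXiv:2112.03726.

\bibitem{BG} J. Bourgain and M. Z. Garaev, \emph{Sumsets of reciprocals in prime fields and multilinear Kloosterman sums}, Izv. Math. \textbf{78} (2014), 656--707.

\bibitem{Cr1} E. S. Croot III, \emph{On some questions of Erd\H os and Graham about Egyptian fractions}, Mathematika \textbf{46} (1999), 359--372.

\bibitem{Cr2} E. S. Croot III, \emph{On a coloring conjecture about unit fractions}, Ann. of Math. (2) \textbf{157} (2003), 545--556.

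\bibitem{Cr3} E. S. Croot III, \emph{Sums of the form $1/x_1^k+\dots+1/x_n^k$ modulo a prime}, Integers \textbf{4} (2004), A20.

\bibitem{EG} P. Erd\H os and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{Gl} A. A. Glibichuk, \emph{Combinatorial properties of sets of residues modulo a prime and the Erd\H os--Graham problem}, Math. Notes \textbf{79} (2006), 356--365.

\bibitem{Ka} A. A. Karatsuba, \emph{Analogues of Kloosterman sums}, Izv. Math. \textbf{59} (1995), 971--981.

\bibitem{LS} Y. P. Liu and M. Sawhney, \emph{On further questions regarding unit fractions}, arXiv:2404.07113.

\bibitem{Ma} G. Martin, \emph{Denser Egyptian fractions}, Acta Arith. \textbf{95} (2000), 231--260.

\bibitem{Sh} I. E. Shparlinski, \emph{On a question of Erd\H os and Graham}, Arch. Math. (Basel) \textbf{78} (2002), 445--448.

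\bibitem{Yo} H. Yokota, \emph{On a problem of Bleicher and Erd\H os}, J. Number Theory \textbf{30} (1988), 198--207.

\end{thebibliography}

\end{document}
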